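\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\CI}{\widehat{\mathrm{CI}}}

\title{Monotone Learning Curves at the Optimal Universal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A learning rule is monotone if its expected error is non-increasing in the sample size $N$ under every distribution. Any classification rule can be made monotone at an additive cost of order $\sqrt{\log N/N}$. This cost far exceeds the optimal rates $e^{-N}$ and $1/N$ of universal learning. We prove that monotone rules attain these rates for every measurable concept class that admits them, and that the rules can also be universally consistent. The construction retains a classifier for as long as it lies in a sample-split confidence set built around an independent pilot. The pilots are deliberately degraded, so that their risks are either zero or bounded away from zero. We also show that no general conversion can preserve exponential rates: there is a family of noiseless distributions that is learnable at rate $2^{-N}$ and on which no monotone rule attains the rate $1/(N\log^3N)$.
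\end{abstract}

\section{Introduction}\label{sec:intro}
This paper concerns classification rules that never get worse, on average, when they receive more data. Let $\mathcal X$ be a Polish space, let $\mathcal Y=\{0,\ldots,K-1\}$ with $K\ge2$, and let $Z_i=(X_i,Y_i)$ be IID observations from a distribution $P$ on $\Z=\mathcal X\times\mathcal Y$. The risk of a classifier $h$ and the learning curve of a possibly randomized rule $\A$ are
\[
L(h):=P(h(X)\neq Y)\quad\text{and}\quad R_N(\A,P):=\E\,L\big(\A(Z_1,\ldots,Z_N)\big).
\]
A rule $\M$ is \emph{monotone} if
\begin{equation}\label{eq:monotone}
R_{N+1}(\M,P)\le R_N(\M,P)\quad\text{for all }N\text{ and all }P.
\end{equation}
Given a class $\cH$ of classifiers, $P$ is \emph{realizable} if $\inf_{h\in\cH}L(h)=0$. A rule learns $\cH$ at the \emph{universal rate} $\varrho$ if each realizable $P$ has constants $C_P,c_P>0$ such that
\begin{equation}\label{eq:rate}
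R_N(\M,P)\le C_P\,\varrho(c_PN)\quad\text{for all }N\ge1.
\end{equation}
Our goal is one rule that satisfies both \eqref{eq:monotone} and \eqref{eq:rate}, with the best $\varrho$ available to unrestricted rules. Requirement \eqref{eq:monotone} has no error term, and it applies whether or not $P$ is realizable.

\paragraph{Motivation: Monotonicity and Speed}
Standard rules, including empirical risk minimization, violate \eqref{eq:monotone} (Loog et al., 2019). Devroye et al.\ (1996) conjectured that every universally consistent rule does. Pestov (2022) refuted the conjecture, and Bousquet et al.\ (2022) showed that any rule can be made monotone at an additive cost of $O(\sqrt{\log N/N})$. They left open whether monotone rules can reach optimal rates. Viering and Loog (2023, Section 6.8) likewise raise the question of a trade-off between monotonicity and speed.

Monotonicity is a property of the curve at a fixed distribution, and so is \eqref{eq:rate}. Bousquet et al.\ (2021) proved that every measurable binary class with at least three members falls into one of three cases.
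\begin{enumerate}
\item \textbf{Exponential rate}: If $\cH$ has no infinite Littlestone tree, the optimal universal rate is $e^{-N}$. Such a class may be uncountable and have infinite VC dimension.
\item \textbf{Linear rate}: If $\cH$ has an infinite Littlestone tree but no infinite Vapnik--Chervonenkis--Littlestone (VCL) tree, the optimal rate is $1/N$.
\item \textbf{Arbitrarily slow rates}: If $\cH$ has an infinite VCL tree, no rate $\varrho\to0$ is attainable.
\end{enumerate}
The known guarantee for monotone rules misses the first two rates, and the first poses a particular difficulty. A validation sample of size $N$ cannot tell risk zero from risk well below $1/N$. A rule that keeps its classifier in this situation may hold on to a slightly wrong one for a very long time. A rule that replaces it may lose an amount of order $1/N$, and must have held back that much accuracy in advance. Neither behavior appears compatible with an exponential rate.

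\paragraph{Summary of Methods and Contributions}
Our starting point is the principle of Takatsu and Kuchibhotla (2025). A risk minimizer is no worse than any pilot computed from independent data, so it can be tested through one self-normalized comparison of empirical risks. The resulting confidence set is valid for every pilot and every parameter space, and its resolution adapts to the problem. We keep the current classifier until it falls outside a set of this kind.

Because the pilot is arbitrary, we are free to make it worse. We attach to it a list of events that ought to have probability zero, and let it guess blindly at a rate proportional to their actual probabilities. With a suitable list, the risk of every pilot is either zero or at least some $\delta_P>0$. The validation sample then never has to resolve a small risk.

The contributions are the following. (1) We construct a rule that is monotone for any sequence of pilots and holds back no accuracy once its risk is zero. (2) We deduce that monotone, universally consistent rules attain the optimal universal rate of every measurable concept class. (3) We prove that, for general families of distributions, monotonicity can slow learning from $2^{-N}$ to $1/N$, up to logarithms. Thus the trade-off between monotonicity and speed exists, but it does not affect the universal rates of concept classes.

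The rule is randomized, as is that of Bousquet et al.\ (2022), and its output need not belong to $\cH$. We do not optimize constants, and we make no claim of computational efficiency for general classes.

\paragraph{Organization.} Section~\ref{sec:general} gives the construction and its monotonicity. Section~\ref{sec:rates} designs the pilots and derives the rates. Section~\ref{sec:app} treats concept classes, and Section~\ref{sec:lower} contains the lower bound. Section~\ref{sec:end} lists remaining questions. All proofs are in the supplement.

\paragraph{Notation.} Following Bousquet et al.\ (2021), ``measurable'' means universally measurable. Labels are added modulo $K$, and $Y-h(X)$ is the \emph{residual} of $h$. The \emph{blind guess} is a uniformly random constant classifier. Its expected risk is $L_0:=1-1/K\ge1/2$ under every $P$. Observations are \emph{fresh} if they have not been used before. The letters $C,c$ denote positive universal constants that may change between lines, and $s_+=\max\{s,0\}$.

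\section{Construction for General Pilots}\label{sec:general}
The rule works in stages of sizes $n=64,128,256,\ldots$. Fix measurable events $F_k\subseteq\Z^{\tau_k}$ for $k\ge1$, where $\tau_k\ge1$, and write $q_k:=P^{\tau_k}(F_k)$. The events will be chosen in Section~\ref{sec:rates}. Nothing in the present section depends on the choice.

Fix non-increasing weights $w_k$, each a power of $1/2$, with $\sum_kw_k\tau_k\le1$. Let $k_n$ be the number of indices with $nw_k\ge1$. From $n$ observations we can cut out disjoint blocks so that, for each $k\le k_n$, there are exactly $nw_k$ blocks of \emph{type} $k$, each of length $\tau_k$. There are at most $n$ blocks in total.

\subsection{Guarded Classifiers}
\begin{definition}
A \emph{guarded classifier} $g=(h,\W,\kappa)$ consists of a classifier $h$, a finite \emph{watch list} $\W\subset\mathbb N$, and a number $\kappa\in[0,1/2]$. It is \emph{$n$-ready} if $\W\subseteq\{1,\ldots,k_n\}$. Its \emph{alarm level} and its risk are
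\[
Q(g):=\kappa+\sum_{k\in\W}2^{-k}w_kq_k\quad\text{and}\quad\Lambda(g):=(1-Q(g))L(h)+Q(g)L_0.
\]
We write $g+y:=(h+y,\W,\kappa)$ and $\Lambda_*(g):=\min_{y\in\mathcal Y}\Lambda(g+y)$.
\end{definition}
Thus $\Lambda(g)$ is the risk of guessing blindly with probability $Q(g)$ and using $h$ otherwise. The alarm level depends on $P$, but it can be simulated. Given an $n$-ready $g$, cut $n$ observations into blocks as above. For $1\le i\le n$, define the \emph{alarm variable} $\eta_i:=\kappa+2^{-k}$ if the $i$th block exists, has type $k\in\W$, and lies in $F_k$. Otherwise let $\eta_i:=\kappa$. These variables are independent, lie in $[0,1]$, and satisfy $\sum_i\E\eta_i=nQ(g)$.

\subsection{Validity of the Comparison}
Using $n$ observations for the alarm variables and $n$ others for the losses, define
\[
T_n(g):=\sum_{i=1}^n\big[(1-\eta_i)\mathbf 1\{h(X_i)\neq Y_i\}+\eta_iL_0\big].
\]
This is a sum of independent $[0,1]$-valued variables with mean $n\Lambda(g)$. Let $f(u):=u+3\sqrt{\log(e+u^2)}$, and let $z\ge6$ be a constant. For an $n$-ready pilot $g'$ that is independent of these $2n$ observations, set
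\begin{equation}\label{eq:CI}
\CI_n(g'):=\Big\{g\ \text{$n$-ready}:\ \min_{y\in\mathcal Y}\sqrt{T_n(g+y)}<f\big(\sqrt{T_n(g')}\big)+z\Big\}.
\end{equation}
This is a finite-sample counterpart of the studentized set of Takatsu and Kuchibhotla (2025). The square root stabilizes the variance and takes the place of the sample standard deviation.

\begin{theorem}\label{thm:valid}
Fix $n$-ready $g$ and $g'$. Let $a=n\Lambda_*(g)$, $b=n\Lambda(g')$, $s=\sqrt b-\sqrt a$, and $\varepsilon=4e^{-(z-6)^2/9}$. If $s\ge-3$, then
\[
\Prob\big(g\notin\CI_n(g')\big)\le\min\Big\{a^3,\ \frac{\varepsilon\,e^{-s_+^2/9}}{e+a}\Big\}.
\]
\end{theorem}
The proof is given in Section~\ref{sup:general}. The second bound says that a classifier is rarely rejected unless the pilot is better. The first says that rejection becomes much rarer still when the risk is below $1/n$.

\subsection{The Rule and Its Monotonicity}
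A wrong rejection increases the risk. To compensate, the rule holds back some accuracy and returns part of it at every stage. The \emph{release} of $g=(h,\W,\kappa)$ at size $n$ uses $5n$ fresh observations.
\begin{enumerate}[label=\textbf{(R\arabic*)},leftmargin=1.6cm]
\item From $n$ observations, find the most frequent residual $\widehat y$ of $h$, breaking ties uniformly.
\item From $n$ observations, compute alarm variables. Toss a coin with success probability $n^{-1}\sum_i\eta_i$.
\item From $3n$ observations, compute new alarm variables and $n$ disjoint pairs of residuals. Let $S_n$ be the sum of these alarm variables plus the number of pairs whose residuals differ. Toss a coin with success probability $\sqrt{S_n}/(2n)$.
\end{enumerate}
The release is the blind guess if either coin succeeds, and is $h+\widehat y$ otherwise.

Stage $n$ uses $10n$ fresh observations. The first $3n$ produce an $n$-ready pilot $g_n'$. The next $2n$ determine
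\[
g_n:=\begin{cases}g_{n/2}&\text{if }n>64\text{ and }g_{n/2}\in\CI_n(g_n'),\\ g_n'&\text{otherwise.}\end{cases}
\]
The last $5n$ produce the release of $g_n$. Given $N$ observations, the rule $\M$ outputs the release of the last completed stage, or the blind guess if $N<640$. Completing stage $n$ takes $10(2n-64)$ observations in total, so the last completed stage satisfies $N/40<n\le N/10$.

\begin{theorem}\label{thm:monotone}
There is a universal choice of $z$ for which $\M$ is monotone, however the pilots are computed. Moreover, let $N\ge640$, let $n$ be the last completed stage, and let $\bar r=\E\Lambda(g_n')$. Then, for every $P$,
\[
R_N(\M,P)\le\bar r+C\sqrt{\frac{\bar r\log(e+N\bar r)}{N}}+\frac CN.
\]
\end{theorem}
The proof is given in Section~\ref{sup:general}. Since the square root is subadditive, the second coin succeeds less often when $n$ doubles. The resulting gain covers the expected cost of a wrong rejection at every level of risk. When $\Lambda(g_n)=0$, neither coin can succeed.

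\section{Convergence Rates of the Monotone Rule}\label{sec:rates}
Theorem~\ref{thm:monotone} gives no rate faster than $1/N$. Faster rates come from the design of the pilots. A \emph{certificate} is a triple $(t,E,G)$, where $t\ge1$, $E\subseteq\Z^t$ is measurable, and $G$ measurably assigns a classifier to each block $D\in E$. Fix a sequence of certificates $(t_j,E_j,G_j)_{j\ge1}$ and a rule $\A$. Consider the following condition on $P$.
\begin{enumerate}[label=\textbf{(A\arabic*)},leftmargin=1.6cm]
\item\label{as:cert} For some $j$, we have $P^{t_j}(E_j)>0$ and $L(G_j(D))=0$ for $P^{t_j}$-almost every $D\in E_j$.
\end{enumerate}
The index $j$ is unknown. Take the events of Section~\ref{sec:general} to be
\[
F_{2j-1}:=E_j\quad\text{and}\quad F_{2j}:=\{(D,(x,y)):D\in E_j,\ G_j(D)(x)\neq y\}.
\]
By Fubini's theorem, \ref{as:cert} holds with index $j$ exactly when $q_{2j-1}>0=q_{2j}$. The pilot $g_n'$ is built as follows.
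\begin{enumerate}[label=\textbf{(P\arabic*)},leftmargin=1.6cm]
\item Cut $n$ observations into blocks. Let $\widehat I$ be the set of $k\le k_n$ for which some block of type $k$ lies in $F_k$. Let $J$ be the least $j\le k_n/2$ with $2j-1\in\widehat I$ and $2j\notin\widehat I$, if there is one.
\item\label{p2} If $J$ exists, let $h=G_J(D)$, where $D$ is the first block of type $2J-1$ that lies in $E_J$. If $h$ makes no error on $n$ fresh observations, return $g_n'=(h,\{1,\ldots,2J\}\setminus\widehat I,0)$.
\item\label{p3} In all other cases, let $h$ be the output of $\A$ on $n$ fresh observations, and return $g_n'=(h,\{1,\ldots,k_n\}\setminus\widehat I,1/n)$.
\end{enumerate}

\begin{theorem}\label{thm:gap}
For every $P$, we have $\E\Lambda(g_n')\le R_n(\A,P)+3/n$. If $P$ satisfies \ref{as:cert}, there are $\delta_P,C_P>0$ such that, for every stage $n$,
\begin{enumerate}
\item almost surely, either $\Lambda(g_n')=0$ or $Q(g_n')\ge\delta_P$;
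\item $\Prob(\Lambda(g_n')>0)\le C_Pe^{-\delta_Pn}$.
\end{enumerate}
\end{theorem}
The essential point is that $\delta_P$ depends neither on the stage nor on the sample. The classifier inside a pilot may have a tiny positive risk. After finitely many stages, however, this happens only when the pilot has missed one of finitely many fixed events, and a missed event is then on its watch list.

\begin{theorem}\label{thm:main}
With these pilots, $\M$ is monotone and has the following properties.
\begin{enumerate}
\item For every $P$ and $N\ge640$, with $n\in(N/40,N/10]$ the last completed stage and $r=R_n(\A,P)$,
\begin{equation}\label{eq:oracle}
R_N(\M,P)\le r+C\sqrt{\frac{r\log(e+Nr)}{N}}+\frac CN.
\end{equation}
\item For every $P$ satisfying \ref{as:cert}, there are $C_P,c_P>0$ such that, for all $N$,
\[
R_N(\M,P)\le\Prob\big(L(\M(Z_1,\ldots,Z_N))>0\big)\le C_Pe^{-c_PN}.
\]
\end{enumerate}
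\end{theorem}
Both theorems are proved in Section~\ref{sup:rates}.

\begin{remark}[Comparison with existing guarantees]
The remainder in \eqref{eq:oracle} is always $O(\sqrt{\log N/N})$, uniformly in $K$, which is the remainder obtained by Bousquet et al.\ (2022). Mhammedi (2021) obtains fast polynomial rates under a Bernstein condition, with monotonicity holding either with high probability or in expectation up to an additive term. Neither result gives \eqref{eq:monotone} together with a linear or exponential rate.
\end{remark}

\section{Applications}\label{sec:app}
\subsection{Arbitrary Concept Classes}
A class is \emph{measurable} if $\cH=\{h(\theta,\cdot):\theta\in\Theta\}$ for a Polish space $\Theta$ and a Borel map $h:\Theta\times\mathcal X\to\mathcal Y$. A \emph{Littlestone tree} is a complete binary tree in which each internal node carries a point of $\mathcal X$ and its two outgoing edges carry distinct labels. Each finite path from the root, read as a labeled sample, must be consistent with a member of $\cH$.

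\begin{theorem}\label{thm:class}
If a measurable class $\cH$ has no infinite Littlestone tree, there is a sequence of certificates for which every realizable $P$ satisfies \ref{as:cert}.
\end{theorem}

\begin{corollary}\label{cor:tri}
Let $\cH$ be a measurable class.
\begin{enumerate}
\item If $\cH$ has no infinite Littlestone tree, a monotone, universally consistent rule learns $\cH$ at the universal rate $e^{-N}$.
\item If some rule learns $\cH$ at the universal rate $1/N$, so does a monotone, universally consistent rule.
\end{enumerate}
\end{corollary}
The proofs are given in Section~\ref{sup:app}. Universal consistency means that $R_N(\M,P)$ tends to the Bayes risk for every $P$. Lower bounds for general rules also apply to monotone ones. Hence the trichotomy of Section~\ref{sec:intro} holds unchanged for monotone rules, as Table~\ref{tab} records. The corollary allows any finite $K$, so it also covers the multiclass trichotomy of Kalavasis et al.\ (2022).

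\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
Binary class & Optimal rate & Monotone, known & Corollary~\ref{cor:tri}\\
\midrule
No infinite Littlestone tree & $e^{-N}$ & $\sqrt{\log N/N}$ & $e^{-N}$\\
Otherwise, no infinite VCL tree & $1/N$ & $\sqrt{\log N/N}$ & $1/N$\\
\bottomrule
\end{tabular}
\caption{Universal rates for realizable distributions. The third column applies the conversion of Bousquet et al.\ (2022) to an optimal rule.}\label{tab}
\end{table}

\subsection{Countable Families and Separated Classes}
Given classifiers $h_1,h_2,\ldots$, take $t_j=1$, $E_j=\Z$, and $G_j\equiv h_j$. Then \ref{as:cert} holds as soon as some $h_j$ has risk zero. For example, let $\mathcal X=\mathbb R^d$, and list all classifiers that assign labels to finitely many disjoint dyadic cubes and equal $0$ elsewhere. Take $\A$ to be universally consistent. The resulting rule is monotone and universally consistent. Its error is exponentially small whenever the class-conditional distributions have disjoint compact supports, with no knowledge of their separation.

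\section{A Lower Bound for General Families}\label{sec:lower}
One might hope to replace \ref{as:cert} by the assumption that $\A$ has an exponential rate. The next result rules this out for every monotone rule.

\begin{theorem}\label{thm:lower}
There are a Polish space $\mathcal X$ and a family $\mathcal P$ of distributions on $\mathcal X\times\{0,1\}$, under each of which $Y$ is a function of $X$, with the following properties.
\begin{enumerate}
\item Some rule $\A$ satisfies $R_N(\A,P)\le2^{-N}$ for all $N$ and all $P\in\mathcal P$.
\item For every monotone rule $\M$, there is $P\in\mathcal P$ such that
\[
\limsup_{N\to\infty}N(\log N)^3R_N(\M,P)=\infty.
\]
\end{enumerate}
\end{theorem}
The proof is given in Section~\ref{sup:lower}. By \eqref{eq:oracle}, a monotone rule attains $C/N$ on this family, so the bound is sharp up to logarithms. The distributions in $\mathcal P$ have infinitely many rare exceptional regions, and the features reveal their locations only gradually. A fast monotone rule can never change its predictions on a region that it recognized late, because that region might carry unnoticed mass with the opposite label.

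\section{Concluding Remarks}\label{sec:end}
Monotonicity costs nothing in the realizable universal rates of concept classes, although it can turn an exponential rate into a nearly linear one for other families. The following questions are not settled here.
\begin{itemize}
\item \textbf{Agnostic rates.} Hanneke and Moran (2026) classify the universal rates of the excess risk without realizability. Our alarms rely on events of probability zero, and our results do not yield those rates.
\item \textbf{General families.} Theorem~\ref{thm:main} gives a sufficient condition for monotone learning at an exponential rate. We do not have a necessary and sufficient one.
\item \textbf{Other output requirements.} The release uses randomization and a finite label set. We do not know whether either can be removed.
\end{itemize}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
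Bousquet, O., Daniely, A., Kaplan, H., Mansour, Y., Moran, S., and Stemmer, U. (2022). Monotone learning. \emph{COLT}, PMLR 178:842--866.

Bousquet, O., Hanneke, S., Moran, S., van Handel, R., and Yehudayoff, A. (2021). A theory of universal learning. \emph{STOC}.

Devroye, L., Gy\"orfi, L., and Lugosi, G. (1996). \emph{A Probabilistic Theory of Pattern Recognition}. Springer.

Gold, E. M. (1967). Language identification in the limit. \emph{Information and Control}, 10.

Hanneke, S., Kontorovich, A., Sabato, S., and Weiss, R. (2021). Universal Bayes consistency in metric spaces. \emph{Annals of Statistics}, 49.

Hanneke, S. and Moran, S. (2026). A theory of universal agnostic learning. arXiv:2601.20961.

Kalavasis, A., Velegkas, G., and Karbasi, A. (2022). Multiclass learnability beyond the PAC framework: Universal rates and partial concept classes. \emph{NeurIPS}.

Kechris, A. S. (1995). \emph{Classical Descriptive Set Theory}. Springer.

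Littlestone, N. (1988). Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm. \emph{Machine Learning}, 2.

Loog, M., Viering, T., and Mey, A. (2019). Minimizers of the empirical risk and risk monotonicity. \emph{NeurIPS}.

Mhammedi, Z. (2021). Risk-monotonicity in statistical learning. \emph{NeurIPS}. arXiv:2011.14126.

Pestov, V. (2022). A universally consistent learning rule with a universally monotone error. \emph{Journal of Machine Learning Research}, 23.

Robins, J. and van der Vaart, A. (2006). Adaptive nonparametric confidence sets. \emph{Annals of Statistics}, 34.

Schuurmans, D. (1997). Characterizing rational versus exponential learning curves. \emph{Journal of Computer and System Sciences}, 55.

Sellke, M. and Yin, S. (2025). On learning-curve monotonicity for maximum likelihood estimators. arXiv:2512.10220.

Shamir, A. (1979). How to share a secret. \emph{Communications of the ACM}, 22.

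Takatsu, K. and Kuchibhotla, A. K. (2025). Honest inference for stochastic optimization. arXiv:2501.07772.

Viering, T. and Loog, M. (2023). The shape of learning curves: A review. \emph{IEEE Transactions on Pattern Analysis and Machine Intelligence}, 45. arXiv:2103.10948.

Viering, T., Mey, A., and Loog, M. (2019). Open problem: Monotonicity of learning. \emph{COLT}, PMLR 99:3198--3201.

Viering, T., Mey, A., and Loog, M. (2020). Making learners (more) monotone. \emph{IDA}. arXiv:1911.11030.
\par\endgroup

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\begin{center}\Large\bf Supplement to ``Monotone Learning Curves at the Optimal Universal Rates''\end{center}

\section{Review of History}
Several ingredients come from earlier work.
\begin{itemize}
\item Viering et al.\ (2019) revived the question of monotonicity. Accepting a new classifier only after a test is due to Viering et al.\ (2020), and Mhammedi (2021) used a test that adapts to the variance. Sellke and Yin (2025) prove monotonicity of maximum likelihood in several well-specified parametric models.
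\item Geometric stages, the vote over label shifts in (R1), and the use of a blind guess to pay for later mistakes all appear in Bousquet et al.\ (2022). There the probability of the blind guess is a fixed sequence of order $n^{-1/2}$.
\item The set \eqref{eq:CI} follows Takatsu and Kuchibhotla (2025), who build on Robins and van der Vaart (2006), among others.
\item Exponential learning curves were studied by Schuurmans (1997). The ordinal rank in Section~\ref{sup:app}, its countability, and the associated predictor follow Bousquet et al.\ (2021), who extend Littlestone (1988). Selecting the first unrefuted certificate is identification by enumeration (Gold, 1967).
\item The family in Theorem~\ref{thm:lower} uses polynomial secret sharing (Shamir, 1979).
\end{itemize}
To our knowledge, the watch lists, the gap in Theorem~\ref{thm:gap}, and the contamination inequality of Lemma~\ref{lem:contam} are new.

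\section{Proofs from Section~\ref{sec:general}}\label{sup:general}
\begin{lemma}\label{lem:sums}
Let $T$ be a sum of independent $[0,1]$-valued variables, let $\mu=\E T$, and let $T'$ be an independent copy of $T$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\Prob(|\sqrt T-\sqrt\mu|\ge t)\le2e^{-t^2}$ for $t>0$, and hence $\E(\sqrt T-\sqrt\mu)^2\le2$;
\item $\Prob(T\ge3)\le\mu^3$;
\item $\E\sqrt{\min\{T,T'\}}\ge c\min\{\mu^2,\sqrt\mu\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume $\mu>0$, since the other case is trivial. Chernoff's inequality bounds $\Prob(T\ge x)$ for $x\ge\mu$, and $\Prob(T\le x)$ for $0\le x\le\mu$, by $e^{-H(x)}$, where $H(x)=x\log(x/\mu)-x+\mu$. The inequality $\log u\le u-1$ at $u=\sqrt{\mu/x}$ gives $H(x)\ge(\sqrt x-\sqrt\mu)^2$, which proves (i). For $\mu\le1$, we have $e^{-H(3)}\le(e\mu/3)^3$, which proves (ii).

For (iii), convexity gives $\E e^{-T}\le e^{-(1-1/e)\mu}\le e^{-\mu/2}$. Since $\sqrt{\min\{T,T'\}}\ge(1-e^{-T})(1-e^{-T'})$, the expectation is at least $(1-e^{-\mu/2})^2$. This suffices for $\mu\le8$. For $\mu>8$, Chebyshev's inequality gives $\Prob(T\ge\mu/2)\ge1/2$, so the expectation is at least $\sqrt{\mu/2}/4$.
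\end{proof}

\subsection{Proof of Theorem~\ref{thm:valid}}
Let $y_*$ minimize $\Lambda(g+y)$, and define
\[
\xi:=|\sqrt{T_n(g+y_*)}-\sqrt a|\quad\text{and}\quad\xi':=|\sqrt{T_n(g')}-\sqrt b|.
\]
Rejection implies $T_n(g+y_*)\ge z^2\ge3$, so Lemma~\ref{lem:sums}(ii) gives the first bound.

On $[0,\infty)$, we have $1\le f'\le1+3/(2\sqrt e)\le2$. Since $s\ge-3$,
\[
f\big(\sqrt{T_n(g')}\big)\ge f(\sqrt b)-2\xi'\ge f(\sqrt a)+s_+-6-2\xi'.
\]
Rejection therefore implies
\[
\xi+2\xi'\ge t:=(z-6)+s_++3\sqrt{\log(e+a)}.
\]
By Lemma~\ref{lem:sums}(i), this has probability at most $4e^{-t^2/9}$. The second bound follows from $t^2\ge(z-6)^2+s_+^2+9\log(e+a)$.\qed

\subsection{Proof of Theorem~\ref{thm:monotone}}
For an $n$-ready $g$, define $\Psi_n(g)$ as $L_0$ minus the expected risk of the release of $g$ at size $n$.

\begin{lemma}\label{lem:release}
Let $g$ be $n$-ready and let $a=n\Lambda_*(g)$. For a universal constant $c_0\in(0,1]$, the following hold.
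\begin{enumerate}[label=(\roman*)]
\item $\Psi_n(g)\ge0$ and $a\le n(L_0-\Psi_n(g))\le a+5\sqrt a+5$.
\item If $g$ is $(n/2)$-ready, then $\Psi_n(g)-\Psi_{n/2}(g)\ge c_0\Psi_n(g)\min\{a^2,\sqrt a\}/n$.
\item If $\Lambda(g)=0$, the release has risk zero almost surely.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $Q=Q(g)$ and $p_y=P(Y-h(X)=y)$, so that $L(h+y)=1-p_y$. Set
\[
\ell:=1-\max_yp_y,\qquad\gamma:=L_0-\ell,\qquad\gamma_n:=\E p_{\widehat y}-1/K,\qquad\rho_n:=\frac{\E\sqrt{S_n}}{2n}.
\]
The three steps of the release are independent, so
\begin{equation}\label{eq:psi}
\Psi_n(g)=\gamma_n(1-Q)(1-\rho_n),\qquad\text{while}\qquad L_0-\Lambda_*(g)=\gamma(1-Q).
\end{equation}

\emph{The vote.} We have $0\le\gamma_m\le\gamma_{m+1}\le\gamma$ for all $m$. This is due to Bousquet et al.\ (2022), and we include a short argument. Randomly permuting the entries of $p$ leaves $\gamma_m$ unchanged, so place the uniform prior on these permutations. Suppose that the residuals $y$ and $y'$ occur $i$ and $i'\le i$ times. Pair each permutation with the one that exchanges $p_y$ and $p_{y'}$. Since
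\[
(p_y-p_{y'})(p_y^ip_{y'}^{i'}-p_y^{i'}p_{y'}^i)\ge0,
\]
the posterior mean of $p_y$ is at least that of $p_{y'}$. The vote is therefore a Bayes rule, and it does at least as well as any rule that ignores some or all of the residuals.

Next, let $\widehat p$ denote the empirical frequencies. Then $\gamma-\gamma_n\le2\E\max_y|\widehat p_y-p_y|\le2/\sqrt n$, because the variances of the $\widehat p_y$ sum to at most $1/n$. If $\ell\le1/4$, Hoeffding's inequality gives $\gamma-\gamma_n\le e^{-n/8}\le3/n$. Thus, for every $\ell$,
\begin{equation}\label{eq:vote}
n(\gamma-\gamma_n)\le4\sqrt{n\ell}+3.
\end{equation}

\emph{The second coin.} Two residuals differ with probability $1-\sum_yp_y^2\in[\ell,2\ell]$. Also, $\max\{\ell,Q/2\}\le\Lambda_*(g)\le\ell+Q$. It follows that $a\le\E S_n\le4a$, and Jensen's inequality gives $\rho_n\le\sqrt a/n$. By \eqref{eq:psi},
\[
0\le L_0-\Psi_n(g)-\Lambda_*(g)\le\gamma-\gamma_n+\rho_n.
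\]
Together with \eqref{eq:vote} and $n\ell\le a$, this proves (i).

If $g$ is $(n/2)$-ready, then $S_n$ is distributed as $S+S'$, where $S,S'$ are independent copies of $S_{n/2}$. For $0\le u\le v$, we have $\sqrt u+\sqrt v-\sqrt{u+v}\ge(2-\sqrt2)\sqrt u$. Since $\E S\ge a/2$, Lemma~\ref{lem:sums}(iii) yields
\[
\rho_{n/2}-\rho_n=\frac{\E[\sqrt S+\sqrt{S'}-\sqrt{S+S'}]}{2n}\ge\frac{c_0\min\{a^2,\sqrt a\}}{n}.
\]
By \eqref{eq:psi} and $\gamma_{n/2}\le\gamma_n$,
\[
\Psi_n(g)-\Psi_{n/2}(g)\ge\gamma_n(1-Q)(\rho_{n/2}-\rho_n)\ge\Psi_n(g)(\rho_{n/2}-\rho_n),
\]
which proves (ii). Finally, if $\Lambda(g)=0$, all residuals and alarm variables vanish almost surely. This proves (iii).
\end{proof}

\paragraph{Monotonicity.}
If $n$ is the last completed stage, then $R_N(\M,P)=L_0-\E\Psi_n(g_n)$. Since $\Psi_{64}\ge0$, it suffices to show that $\E\Psi_n(g_n)\ge\E\Psi_{n/2}(g_{n/2})$ for $n\ge128$.

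Condition on $g=g_{n/2}$ and $g'=g_n'$, and use the notation of Theorem~\ref{thm:valid}. Let $\pi$ be the rejection probability and let $\Delta=\Psi_n(g)-\Psi_n(g')$. The conditional mean of $\Psi_n(g_n)$ is $\Psi_n(g)-\pi\Delta$. By Lemma~\ref{lem:release}(ii), it is enough to prove
\begin{equation}\label{eq:goal}
n\pi\Delta\le c_0\Psi_n(g)\min\{a^2,\sqrt a\}.
\end{equation}
Lemma~\ref{lem:release}(i) gives $\Delta\le\Psi_n(g)$ and $n\Delta\le b+5\sqrt b+5-a$. If $s<-3$, then $a>(\sqrt b+3)^2$, so $\Delta\le0$ and \eqref{eq:goal} holds. Assume $s\ge-3$, so that Theorem~\ref{thm:valid} applies.

Suppose first that $\Psi_n(g)\ge1/8$. Substituting $\sqrt b\le\sqrt a+s_+$ gives $n\Delta\le5(1+\sqrt a)(1+s_+)^2$. By Theorem~\ref{thm:valid},
\[
\pi^{2/3}\le\min\{a^2,1\}\quad\text{and}\quad\pi^{1/3}(1+s_+)^2\le\varepsilon^{1/3}\sup_{u\ge0}(1+u)^2e^{-u^2/27}\le15\varepsilon^{1/3}.
\]
Consequently,
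\[
n\pi\Delta\le150\,\varepsilon^{1/3}\min\{a^2,\sqrt a\}\le1200\,\varepsilon^{1/3}\Psi_n(g)\min\{a^2,\sqrt a\}.
\]

Suppose next that $\Psi_n(g)<1/8$. Then $a+5\sqrt a+5>3n/8$ by Lemma~\ref{lem:release}(i). As $n\ge64$, this forces $a\ge n/16\ge1$. Hence
\[
n\pi\Delta\le\frac{n\varepsilon}{a}\Psi_n(g)\le16\,\varepsilon\,\Psi_n(g)\min\{a^2,\sqrt a\}.
\]
Choosing $z$ so that $1200\,\varepsilon^{1/3}\le c_0$ proves \eqref{eq:goal} in both cases.

\paragraph{The risk bound.}
Keep the same conditioning, and let $\zeta:=(\sqrt a-\min_y\sqrt{T_n(g+y)})_+$. We first show that $\E\zeta^2\le C$, uniformly in $K$. Let $\mu_y=n\Lambda(g+y)\ge a$. Distinct shifts satisfy $\mu_y+\mu_{y'}\ge n$, so $\mu_y\ge n/2$ for $y\ne y_*$. Therefore
\[
\zeta\le\xi+\sqrt{2/n}\,\max_y|T_n(g+y)-\mu_y|.
\]
Write $T_n(g+y)=B-B_y$, where
\[
B=\sum_i(1-\eta_i+\eta_iL_0)\quad\text{and}\quad B_y=\sum_i(1-\eta_i)\mathbf 1\{Y_i-h(X_i)=y\}.
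\]
Then $\mathrm{Var}(B)\le n$ and $\sum_y\mathrm{Var}(B_y)\le\sum_y\E B_y\le n$. The maximum above thus has second moment at most $4n$, and $\E\zeta^2\le C$ follows.

If $g$ is rejected, then $n\Lambda_*(g_n)\le b$. If it is retained, then $\sqrt a\le f(\sqrt b)+2\xi'+z+\zeta$. In both cases, Lemma~\ref{lem:release}(i) gives
\[
n(L_0-\Psi_n(g_n))\le\big(f(\sqrt b)+2\xi'+z+\zeta+3\big)^2.
\]
Let $\psi(b)=\sqrt{b\log(e+b)}$. Since $\log(e+b)\le1+\sqrt b$, the conditional mean of the right-hand side is at most $b+C\psi(b)+C$. The function $\psi$ is a geometric mean of non-negative concave functions and is therefore concave. Averaging over the pilot gives $nR_N(\M,P)\le n\bar r+C\psi(n\bar r)+C$. The claim follows from $N/40<n\le N$.\qed

\section{Proofs from Section~\ref{sec:rates}}\label{sup:rates}
\subsection{Proof of Theorem~\ref{thm:gap}}
We use $\Lambda(g)\le L(h)+Q(g)$ and the inequality $u(1-u)^m\le1/m$ for $u\in[0,1]$. The classifier returned in \ref{p2} contributes at most $1/n$ to $\E L(h)$, and the one in \ref{p3} contributes at most $R_n(\A,P)$. Moreover,
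\[
\E Q(g_n')\le\frac1n+\sum_{k\le k_n}2^{-k}w_kq_k(1-q_k)^{nw_k}\le\frac2n.
\]
This proves the first assertion.

Assume \ref{as:cert}, and let $j_*$ be the least $j$ with $q_{2j-1}>0=q_{2j}$. Let $n_*$ be the first stage with $k_n\ge2j_*$, and define
\[
I:=\{k\le2j_*:q_k>0\}\quad\text{and}\quad\delta_P:=\min\Big\{\frac1{n_*},\ \min_{k\in I}2^{-k}w_kq_k\Big\}>0.
\]
Almost surely, $\widehat I$ contains only indices with $q_k>0$. Let $\Omega_n$ be the event that $n\ge n_*$ and $I\subseteq\widehat I$.

On $\Omega_n$, we have $\widehat I\cap\{1,\ldots,2j_*\}=I$, so $J=j_*$. Almost surely, the classifier in \ref{p2} then has risk zero and passes its test. Its watch list contains only null events, so $\Lambda(g_n')=0$. For $n\ge n_*$,
\[
\Prob(\Omega_n^c)\le\sum_{k\in I}e^{-nw_kq_k}\le2j_*e^{-\delta_Pn}.
\]
This gives part 2, after enlarging the constant to cover $n<n_*$.

It remains to show that $Q(g_n')\ge\delta_P$ on $\Omega_n^c$. There are three cases.
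\begin{itemize}
\item The pilot comes from \ref{p3}. If $n<n_*$, then $\kappa=1/n\ge\delta_P$. Otherwise some $k\in I\setminus\widehat I$ is on the watch list.
\item The pilot comes from \ref{p2} and $J\ge j_*$. Then $n\ge n_*$, so there is some $k\in I\setminus\widehat I$. It is on the watch list because $k\le2j_*\le2J$.
\item The pilot comes from \ref{p2} and $J<j_*$. Since $2J-1\in\widehat I$, we have $q_{2J-1}>0$. The minimality of $j_*$ forces $q_{2J}>0$. Thus $2J\in I$, and $2J$ is on the watch list by the definition of $J$.
\end{itemize}
Any member of $I$ on the watch list contributes at least $\delta_P$ to $Q(g_n')$. This proves part 1.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
Monotonicity follows from Theorem~\ref{thm:monotone}. Part 1 follows from the same theorem and $\bar r\le r+3/n$, because $\psi$ is increasing and subadditive.

For part 2, let $n\ge128$ be the last completed stage. The guarded classifier $g=g_{n/2}$ is a former pilot. By Theorem~\ref{thm:gap}, almost surely either $\Lambda(g)=0$ or $\Lambda_*(g)\ge\delta_P/2$.

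In the first case $T_n(g)=0$ almost surely, so $g$ is retained. In the second case, suppose that $\Lambda(g_n')=0$. Then $T_n(g_n')=0$ almost surely, and $g$ is retained only if $\sqrt{T_n(g+y)}<z+3$ for some $y$. Once $\sqrt{n\delta_P/8}\ge z+3$, Lemma~\ref{lem:sums}(i) bounds the probability of this by $2Ke^{-n\delta_P/8}$. Therefore, for all large $n$,
\[
\Prob(\Lambda(g_n)>0)\le C_Pe^{-\delta_Pn}+2Ke^{-\delta_Pn/8}.
\]
Lemma~\ref{lem:release}(iii) and $n>N/40$ complete the proof, after enlarging $C_P$ to cover small $N$.\qed

\section{Proofs from Section~\ref{sec:app}}\label{sup:app}
\subsection{Proof of Theorem~\ref{thm:class}}
We may assume that $\cH$ is non-empty. Let $\cS_0$ be the set of finite labeled samples, including the empty one, that are consistent with a member of $\cH$. For countable ordinals $\alpha$, define
\[
\cS_{\alpha+1}:=\{D:\ (D,(x,y))\in\cS_\alpha\text{ and }(D,(x,y'))\in\cS_\alpha\text{ for some }x\text{ and }y\neq y'\},
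\]
and take intersections at limit ordinals. Three facts follow by transfinite induction. The sets $\cS_\alpha$ decrease with $\alpha$. Each is closed under deleting entries of a sample. Each is analytic, and hence measurable, since analytic sets are closed under Borel preimages, projections, and countable unions and intersections.

\paragraph{The recursion ends at a countable ordinal.}
For finite Littlestone trees, write $\mathsf t'\prec\mathsf t$ if $\mathsf t'$ extends $\mathsf t$ by one level. This is an analytic relation on a Polish space. It is well-founded because there is no infinite Littlestone tree. Every well-founded analytic relation on a Polish space has countable rank (Kechris, 1995, Theorem 31.1).

If all root-to-leaf paths of a tree lie in $\cS_\alpha$, the tree has rank at least $\alpha$. Indeed, if they lie in $\cS_{\alpha+1}$, we can extend every leaf and obtain a tree whose paths lie in $\cS_\alpha$. The limit case is immediate. Applying this to the tree of depth zero shows that the empty sample lies outside $\cS_{\alpha_0}$ for some countable $\alpha_0$. Hence $\cS_{\alpha_0}=\varnothing$.

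\paragraph{The certificates.}
For $t\ge1$ and $\alpha<\alpha_0$, let $E_{t,\alpha}:=\Z^t\cap(\cS_\alpha\setminus\cS_{\alpha+1})$. For fixed $t$, these sets partition $\Z^t\cap\cS_0$. If $D\in E_{t,\alpha}$ and $x\in\mathcal X$, at most one label $y$ satisfies $(D,(x,y))\in\cS_\alpha$. Let $G_{t,\alpha}(D)(x)$ be this label, or $0$ if there is none. This defines countably many certificates.

Let $P$ be realizable. Since $P^t(\cS_0)\ge(1-L(h))^t$ for each $h\in\cH$, we have $P^t(\cS_0)=1$ for all $t$. Among the pairs with $P^t(E_{t,\alpha})>0$, choose one with the least $\alpha$. If $D\in E_{t,\alpha}$ and $G_{t,\alpha}(D)(x)\ne y$, then $(D,(x,y))\notin\cS_\alpha$. This sample lies either outside $\cS_0$ or in some $E_{t+1,\beta}$ with $\beta<\alpha$. These are countably many $P^{t+1}$-null sets, so \ref{as:cert} holds.\qed

\subsection{Proof of Corollary~\ref{cor:tri}}
Every separable metric space admits a universally consistent rule $\A_1$ (Hanneke et al., 2021). For part 1, apply Theorem~\ref{thm:main} with $\A=\A_1$ and the certificates of Theorem~\ref{thm:class}. Inequality \eqref{eq:oracle} shows that consistency is preserved.

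For part 2, let $\A_2$ learn $\cH$ at the rate $1/N$. Given $2m$ observations, let $\A$ train both rules on the first $m$, obtaining $h_1$ and $h_2$, and output the one $\widehat h$ with fewer errors on the rest. Let $\xi_1,\xi_2$ be the deviations in Lemma~\ref{lem:sums}(i) for the two error counts. Then $(mL(\widehat h))^{1/2}\le(mL(h_i))^{1/2}+\xi_1+\xi_2$ for $i=1,2$. With $r_i=R_m(\A_i,P)$, this gives
\[
R_{2m}(\A,P)\le r_i+C\sqrt{r_i/m}+C/m.
\]
Along even sample sizes, $\A$ is therefore universally consistent and learns $\cH$ at the rate $1/N$. Apply Theorem~\ref{thm:main} with $E_j=\varnothing$ for all $j$. Inequality \eqref{eq:oracle} preserves both properties.\qed

\section{Proofs from Section~\ref{sec:lower}}\label{sup:lower}
The next lemma limits how badly a fast monotone rule can ever perform on a contaminating distribution that did not affect its risk early on.

\begin{lemma}\label{lem:contam}
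Let $\M$ be monotone, let $P,P'$ be distributions, and let $x_m\ge x_{m+1}\ge\cdots>0$. Write $P[x]=(P+xP')/(1+x)$. Let $b_N$ be the expected risk under $P'$ of $\M$ trained on $N$ observations from $P$. Then
\[
\sup_{N\ge m}b_N\le\exp\Big(\sum_{n>m}x_n\Big)\bigg[\frac{(1+x_m)^{m+1}R_m(\M,P[x_m])}{x_m}+\sum_{n\ge m}R_n(\M,P)\Big(\frac1{x_{n+1}}-\frac1{x_n}\Big)\bigg].
\]
\end{lemma}
\begin{proof}
Define $\Phi_n(x):=(1+x)^{n+1}R_n(\M,P[x])$. This is the integral of the loss, as a function of $n$ training points and one test point, against $(P+xP')^{n+1}$. It is therefore a polynomial in $x$ with non-negative coefficients. Its constant term is $R_n(\M,P)$, and its linear coefficient is at least $b_n$. In particular, $b_n\le\Phi_n(x)/x$, and $(\Phi_n(x)-\Phi_n(0))/x$ is non-decreasing in $x>0$.

Monotonicity under $P[x]$ gives $\Phi_{n+1}(x)\le(1+x)\Phi_n(x)$. Hence
\[
\frac{\Phi_{n+1}(x_{n+1})}{x_{n+1}}\le(1+x_{n+1})\frac{\Phi_n(x_{n+1})}{x_{n+1}}\le(1+x_{n+1})\bigg[\frac{\Phi_n(x_n)}{x_n}+\Phi_n(0)\Big(\frac1{x_{n+1}}-\frac1{x_n}\Big)\bigg].
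\]
Iterating from $n=m$ proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
\paragraph{The family.}
For $k\ge1$, let $d_k=4k+4$, and let $\mathbb F_k$ be the field with $8^{d_k}$ elements. Choose a subset $\mathcal U_k$ containing half of its elements, and a bijection $u\mapsto\bar u$ from $\mathcal U_k$ to the other half. Let $\mathcal X=\prod_k(\mathcal U_k\times\mathbb F_k\times\mathbb F_k)$.

The parameter is a sequence $\theta=(\theta_k)$, where $\theta_k$ is a polynomial over $\mathbb F_k$ of degree less than $d_k$. Under $P_\theta$, the feature is $X=(U_k,V_k,W_k)_{k\ge1}$, where all $U_k$ and $W_k$ are independent and uniform, and $V_k=\theta_k(U_k)$. Let $B_k$ be the set of features with $W_k=\theta_k(\bar U_k)$. It has probability $8^{-d_k}$. The label is $Y=\mathbf 1\{X\in\bigcup_kB_k\}$.

\paragraph{The fast rule.}
If the sample contains $d_k$ distinct values of $U_k$, interpolation recovers $\theta_k$ and hence $B_k$. Let $\A$ predict $1$ exactly on the recovered sets.

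For $N>d_k$, failure at level $k$ requires $N-d_k$ draws to repeat an earlier value while fewer than $d_k$ values have been seen. Each such repetition has conditional probability at most $d_k/|\mathcal U_k|\le1/4$. By a union bound, failure has probability at most $2^N4^{-(N-d_k)}=4^{d_k}2^{-N}$. This bound is trivial for $N\le d_k$. Hence
\[
R_N(\A,P_\theta)\le\sum_k8^{-d_k}4^{d_k}2^{-N}\le2^{-N}.
\]

\paragraph{A contamination that is invisible early on.}
Let $P'_{\theta,k}$ draw $X$ from $P_\theta$ conditioned on $B_k$, with the label $\mathbf 1\{X\in\bigcup_{j\ne k}B_j\}$. Let $P^\circ_{\theta,k}$ use the same label and the same coordinates $j\ne k$, but an independent uniform $k$th coordinate. This last distribution does not depend on $\theta_k$.

Fix $(\theta_j)_{j\ne k}$ and draw $\theta_k$ uniformly. Then draw $2k+2$ independent observations, each from $P_\theta$ or $P'_{\theta,k}$ according to a fixed pattern. We claim that their joint law is within $\epsilon_k:=d_k^28^{-d_k}$ of $(P^\circ_{\theta,k})^{2k+2}$ in total variation.

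Two values of $U_k$ coincide with probability at most $(2k+2)^28^{-d_k}$. Given distinct values, the $d_k$ evaluations of $\theta_k$ at these points and their partners are independent and uniform. The pairs $(V_k,W_k)$ are then independent and uniform as well. A label differs from its value under $P^\circ_{\theta,k}$ only if an observation from $P_\theta$ falls in $B_k$, which has probability at most $(2k+2)8^{-d_k}$. This proves the claim. By averaging over patterns, the claim extends to observations from mixtures of $P_\theta$ and $P'_{\theta,k}$.

Now fix a monotone rule $\M$. For $k\ge3$, set $x_k=1/(k\log^{3/2}k)$ and
\[
\omega_k(\theta):=R_k\Big(\M,\frac{P_\theta+x_kP'_{\theta,k}}{1+x_k}\Big)-R_k(\M,P_\theta).
\]
The square $\omega_k^2$ expands into four terms with signs $+,-,-,+$. Each is the expected product of two losses, computed from two independent groups of $k+1$ observations. After averaging over $\theta_k$, each is within $\epsilon_k$ of $R_k(\M,P^\circ_{\theta,k})^2$.

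Draw all the $\theta_k$ independently and uniformly. Then $\E\omega_k^2\le4\epsilon_k$, so $\sum_k\E(\omega_k/x_k)^2<\infty$. We may therefore fix $\theta$ such that $\omega_k(\theta)/x_k\to0$.

\paragraph{The contradiction.}
Suppose that $R_N(\M,P_\theta)=O(1/(N\log^3N))$. Apply Lemma~\ref{lem:contam} with $m=k$, $P=P_\theta$, and $P'=P'_{\theta,k}$, and write $b_{N,k}$ for the resulting risks. The series $\sum_nx_n$ converges, and $(1+x_k)^{k+1}\to1$. The first term in the bracket tends to zero, because $(R_k(\M,P_\theta)+\omega_k)/x_k\to0$. Since $1/x_{n+1}-1/x_n=O(\log^{3/2}n)$, the second term is the tail of a convergent series. Thus $\sup_{N\ge k}b_{N,k}\to0$ as $k\to\infty$.

On the other hand, fix $k$. Under $P_\theta$, the label equals $1$ throughout $B_k$. When trained on $P_\theta$, the rule therefore predicts $0$ at a feature drawn from $P'_{\theta,k}$ with probability at most $8^{d_k}R_N(\M,P_\theta)$, which tends to zero. Under $P'_{\theta,k}$, the label equals $0$ with probability at least $1-\sum_j8^{-d_j}\ge1/2$. Hence $\liminf_Nb_{N,k}\ge1/2$ for every $k$. This is a contradiction.\qed

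\end{document}
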